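\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newtheorem*{thmA}{Theorem \ref{thm:validity}}
\newtheorem*{thmB}{Theorem \ref{thm:definability}}
\newtheorem*{thmC}{Theorem \ref{thm:reconstruction}}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Recollection}
\newtheorem{exm}[thm]{Example}

\newcommand{\To}{\Rightarrow}
\newcommand{\Iff}{\Leftrightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\mathrel\varepsilon}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}
\newcommand{\pr}{\mathrm{pr}}

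\title{The strength of first-order homotopical logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
First-order homotopical logic, introduced by Helfer, interprets formulas as spaces and equality as the space of paths. We determine the complexity of its valid sentences and its expressive power with auxiliary symbols. Already for one binary operation, the set of valid sentences is computably isomorphic to that of full second-order logic, so no effective calculus is complete for the semantics. With auxiliary symbols, single sentences define exactly the homotopy-invariant classes of structures that are $\Sigma_2$-definable in set theory. These include the classes defined by the existence of $A_\infty$ or $E_\infty$ structures. The main step is the construction of one sentence all of whose models contain a copy of the homotopy category of connected spaces below some rank.
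\end{abstract}

\tableofcontents

\section{Overview}
In this paper we determine how strong \emph{first-order homotopical logic} is. This logic, due to Helfer \cite{helfer}, has the usual syntax of many-sorted first-order logic with equality, but a sort denotes a Kan complex, a formula denotes a fibration, and an equation denotes a space of paths. A sentence is satisfied when the space it denotes is non-empty. The semantics is sound for intuitionistic logic, and the main theorem of \cite{helfer} says that it is invariant under homotopy equivalence.

That paper ends with questions about what is valid in the logic and what can be expressed in it. The first asks whether intuitionistic logic is complete for the semantics and, if not, which stronger logic is (the latter question is credited there to Icard). The others start from the expectation that a language which cannot mention homotopies between homotopies is far weaker than homotopy type theory, and ask how to prove this and how to remedy it.

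Our answer to the first question is that no effectively given logic is complete.

\begin{thmA}
Over the signature with one sort and one binary operation, the set of sentences satisfied by all structures in Kan complexes is computably isomorphic to the set of true $\Pi_2$ sentences of set theory, and to the set of valid sentences of full second-order logic. The same holds if only $1$-types are allowed.
\end{thmA}

As for expressivity, call a class of structures \emph{projective} if it consists of the reducts of the models of one sentence over a larger finite signature, which may have additional sorts. Such a class is closed under homotopy equivalence, and it has a $\Sigma_2$ definition in set theory. Our main result is that there are no other restrictions.

\begin{thmB}
A class of structures over a finite signature is projective if and only if it is closed under homotopy equivalence and is $\Sigma_2$-definable without parameters.
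\end{thmB}

Being simply connected, being an $n$-sphere, and having a multiplication that extends to an $A_\infty$ or $E_\infty$ structure are therefore projective conditions, and so are their negations. Once auxiliary symbols are allowed, adding higher equalities to the language yields no new classes (\S\ref{subsec:examples}). We do not address which classes can be defined \emph{without} auxiliary symbols.

We deduce the definability theorem from the following statement. Here $V_\alpha$ is the set of sets of rank less than $\alpha$. The conventions on families of spaces and maps are explained in \S\ref{subsec:families}.

\begin{thmC}
There is a sentence $\Theta$ over a finite signature, which includes a discrete sort $V$ with a relation $\in$ and families of spaces $E_Z$ and maps $E_f$ indexed by $V$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item In every model, $(V,\in)\cong(V_\alpha,\in)$ for a limit ordinal $\alpha>\omega$. There are homotopy equivalences $\zeta_Z\colon Z\to E_Z$, for all connected Kan complexes $Z\in V_\alpha$, with $E_f\zeta_Z\simeq\zeta_{Z'}f$ for all maps $f\colon Z\to Z'$ between them.
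\item For arbitrarily large $\alpha$ there is a model with $V=V_\alpha$, $E_Z=Z$ and $E_f=f$.
\end{enumerate}
\end{thmC}

\subsection{Earlier work}
L\"auchli \cite{lauchli} proved intuitionistic logic complete for a semantics in which propositions are sets with an action of $\ZZ$; see \cite{makkai} for a fibrational account. Since a $\ZZ$-set is a covering space of the circle, one might expect a similar result here. Intuitionistic logic itself is incomplete for a simple reason: $\neg\phi\vee\neg\neg\phi$ is always satisfied (Remark~\ref{rmk:forcing}). The point of Theorem~\ref{thm:validity} is that adding axioms cannot repair this. A closer analogue is Plisko's theorem \cite{plisko} that the predicate logic of Kleene realizability is not arithmetical. The complexity of second-order validity was determined by V\"a\"an\"anen \cite{vaananen}.

Shelah \cite{shelah} interpreted set theory in the first-order theories of categories of algebras. There, the variables range over objects and morphisms. In our language they range only over the points of finitely many given spaces.

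We borrow two main tools. The first is Kripke--Joyal semantics \cite[Chapter~VI]{mm}. Our version is a form of the interpretation of logic by weak subobjects \cite{palmgren,ep}; compare also \cite{agh}. The second is the theorem of Kan and Thurston \cite{kt}, together with the idea, from that paper and \cite{bdh}, of describing homotopy types by groups with perfect normal subgroups.

\subsection{How a sentence can identify a space}
Satisfaction can be described in terms of maps from arbitrary connected spaces, which we call \emph{worlds}, into the sorts of a structure. By adding an operation symbol we can assert that some map exists. The difficulty is to say that there are no \emph{other} maps, for instance that a homotopy group has no elements besides those we have named. Our axioms do this by requiring something of all worlds. From an unwanted subset, homotopy class or cohomology class, we then build a world that violates the requirement.

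In \S\ref{sec:sets} the world is a wedge, with summands chosen according to an arbitrary subset of a discrete sort. This lets us characterize the full power set, and gives Theorem~\ref{thm:validity}.

In \S\ref{sec:reconstruction} we identify spaces in three stages. First, the hypothesis of an implication $uy=uy'\To\psi$ implicitly ranges over paths, so it gives access to the holonomy of a fibration. We use this to characterize the classifying spaces $BG$. Second, the same method, applied inductively, gives enough Eilenberg--Mac Lane spaces to detect homology. Third, these let us say that a map $BG\to E$ is acyclic. An acyclic map is determined by its kernel on $\pi_1$, so this identifies $E$, and by the Kan--Thurston theorem every connected space arises in this way. At no stage do we need to specify a homotopy between homotopies.

\section{Forcing}
In this section we recall the semantics and put it in the form that we will use. We then explain how ordinary structures and indexed families of spaces are described in it.

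We work in ZFC. A \emph{space} is a Kan complex, and connected spaces are non-empty. Spheres, wedges and skeleta are tacitly replaced by weakly equivalent Kan complexes. Homotopies, written $\simeq$, need not preserve base points, and a map is \emph{null} if it is homotopic to a constant map. Signatures are finite and many-sorted, and have only operation symbols, including constants.

\subsection{Worlds}
\begin{defn}
A \emph{$\sigma$-structure} $M$ assigns a space $M(A)$ to each sort of $\sigma$, and a map $M(f)\colon M(A_1)\times\dots\times M(A_k)\to M(A)$ to each operation symbol. A \emph{homotopy equivalence} of structures consists of homotopy equivalences between corresponding sorts which commute with the operations up to homotopy.

Write $M(\vec x)$ for the product of the sorts of the variables $\vec x$. Following \cite{helfer}, a formula $\phi$ with free variables among $\vec x$ denotes a Kan fibration $\den\phi\to M(\vec x)$. An equation denotes the pullback of the path fibration along its two terms. The symbols $\top,\bot,\wedge,\vee,\To$ denote the terminal object, initial object, product, coproduct and exponential among simplicial sets over $M(\vec x)$. The quantifiers $\forall,\exists$ denote dependent product and sum, and $\neg\phi$ abbreviates $\phi\To\bot$. For a sentence, $M\vDash\phi$ means that $\den\phi$ is non-empty.

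A \emph{world} is a connected space $W$. Given $a\colon W\to M(\vec x)$, we say that $W$ \emph{forces} $\phi[a]$, and write $W\Vdash\phi[a]$, if $a$ lifts to $\den\phi$. This depends only on the homotopy class of $a$, and is preserved by restriction along any map of worlds $U\to W$.
\end{defn}

\begin{lem}\label{lem:forcing}
Every world forces $\top$, and none forces $\bot$. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item $W\Vdash(s=t)[a]$ if and only if $s(a)\simeq t(a)$.
\item $W$ forces a conjunction, respectively a disjunction, if and only if it forces both, respectively one, of its constituents.
\item $W\Vdash(\exists z\,\psi)[a]$ if and only if $W\Vdash\psi[a,b]$ for some $b\colon W\to M(z)$.
\item $W\Vdash(\psi\To\chi)[a]$ if and only if every world $U\to W$ that forces $\psi[a|_U]$ forces $\chi[a|_U]$.
\item $W\Vdash(\forall z\,\psi)[a]$ if and only if $U\Vdash\psi[a|_U,b]$ for all worlds $U\to W$ and all $b\colon U\to M(z)$. It suffices to check this for $U=W\times C$ with its projections, where $C$ runs over the components of $M(z)$.
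\end{enumerate}
\end{lem}
\begin{proof}
The first three clauses follow from the definitions, using connectedness for disjunctions. A lift of $a$ to $\den{\psi\To\chi}$ is a map $P\to\den\chi$ over $M(\vec x)$, where $P=W\times_{M(\vec x)}\den\psi$. It exists exactly when each component of $P$ forces $\chi$. These components force $\psi$, and every $U\to W$ forcing $\psi$ factors through one of them. This proves (iv). A lift of $a$ to $\den{\forall z\,\psi}$ is a lift of $a\times\mathrm{id}\colon W\times M(z)\to M(\vec x)\times M(z)$ to $\den\psi$, and (v) follows in the same way.
\end{proof}

\begin{rmk}\label{rmk:forcing}
From now on we use one letter for a variable, the map assigned to it, and the restrictions of that map. Free variables in axioms are universally quantified. Thus an axiom $\psi\To\chi$ holds exactly when every world, under every assignment, forces $\chi$ if it forces $\psi$.

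If $a$ is null, then $W\Vdash\phi[a]$ says only that the fiber of $\den\phi$ over the image of $a$ is non-empty. For such assignments, and in particular for sentences, the connectives have their classical meaning. For any $a$, restricting to a point of $W$ shows that $W\Vdash\neg\phi[a]$ exactly when the fibers over the image of $a$ are empty. Hence $\neg\phi\vee\neg\neg\phi$ is always forced, and $\neg\neg(x=y)$ says that $x$ and $y$ land in the same component.
\end{rmk}

\subsection{Discrete sorts and families}\label{subsec:families}
\begin{defn}
A sort is \emph{discrete} if it satisfies $x=y\vee\neg(x=y)$. This holds exactly when its components are contractible: for necessity, take a component as the world, with $x$ its inclusion and $y$ a constant map into it. We identify a discrete sort with its set of components. A map from a world to it is then just an element, and formulas involving only discrete sorts have their classical meaning. We allow relation symbols on discrete sorts, reading $R(\vec x)$ as an equation $R(\vec x)=1$ in one further discrete sort.

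A \emph{connected} sort is one with a constant $o$ satisfying $\neg\neg(x=o)$. In such a sort, $x=o$ is forced exactly when $x$ is null.
\end{defn}

\begin{defn}
A \emph{family} over a discrete sort $V$ is a sort $E$ with operations $\ind\colon E\to V$ and $o\colon V\to E$ satisfying
\[
\ind(o(v))=v,\qquad \ind(x)=\ind(y)\To\neg\neg(x=y).
\]
These axioms say that $E$ is a disjoint union of connected pointed spaces $E_v$, one for each $v\in V$. We quantify over $E_v$ by relativizing to $\ind(x)=v$. This condition depends only on the component in which $x$ lands. By Lemma~\ref{lem:forcing}, the relativized quantifiers therefore behave as quantifiers over a connected sort interpreted as $E_v$.

Suppose that $v,v',v''$ are definable functions of parameters ranging over a definable subset of $V^k$. A \emph{family of maps} $E_v\times E'_{v'}\to E''_{v''}$ is given by one operation $V^k\times E\times E'\to E''$, with an axiom prescribing the index of its values on the relevant components. Other arities are treated likewise. In constructing models, we take unused members of a family to be points and make operations constant on unused components.
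\end{defn}

Consequently, a finite list of axioms about connected spaces and maps between them can be imposed for all values of some parameters at once, by one sentence over a finite signature. We use this convention throughout \S\ref{sec:reconstruction}.

\section{Sets and validity}\label{sec:sets}
We now show that a sentence can require one discrete sort to contain all subsets of another. The validity theorem follows by standard arguments.

\subsection{Power sets}
\begin{defn}
Take discrete sorts $V,P$ with a relation ${\eps}\subseteq V\times P$, and connected sorts $T,R$. For $i=0,1$, take operations $V\times T\to R$ and $V\times R\to T$, written $u_{v,i}t$ and $r_{v,i}x$. The \emph{power set axioms} are:
\begin{enumerate}[label=(P\arabic*),nosep]
\item $\neg\forall t\,(t=o)$;
\item $r_{v,i}u_{v,i}t=t$, and $r_{v,i}u_{w,k}t=o$ whenever $(v,i)\ne(w,k)$;
\item for $x$ of sort $R$ and $C$ of sort $P$,
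\begin{multline*}
\forall v\,(r_{v,0}x=o\ \vee\ r_{v,1}x=o)\ \To\\
\exists C\,\forall v\,\bigl((v\eps C\To r_{v,0}x=o)\wedge(\neg(v\eps C)\To r_{v,1}x=o)\bigr).
\end{multline*}
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:power}
In every model of these axioms, each subset of $V$ has the form $\{v:v\eps C\}$. Conversely, for any set $V$ there is a model, consisting of $1$-types, in which $P$ is the power set of $V$ and $\eps$ is membership.
\end{prop}
\begin{proof}
Let $A\subseteq V$, and put $i(v)=1$ for $v\in A$ and $i(v)=0$ otherwise. Since $R$ is connected, there is a map
\[
x\colon W=\bigvee_{v\in V}T\longrightarrow R
\]
whose restriction to the $v$-th summand is homotopic to $u_{v,i(v)}$. A map from a wedge is null if it is null on each summand, since a pointed map that is null is null relative to the base point. By (P1) and (P2), $r_{v,i}x$ is thus null exactly when $i\ne i(v)$. So $W$ forces the hypothesis of (P3), and we obtain an element $C\in P$. If $v\eps C$, then $r_{v,0}x$ is null and so $v\in A$. Otherwise $r_{v,1}x$ is null and so $v\notin A$.

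For the converse, take $T=B\ZZ$ and $R=B\bigl(\bigoplus_{V\times\{0,1\}}\ZZ\bigr)$, with the maps induced by the inclusions and projections. If a world forces the hypothesis of (P3), then $C=\{v:r_{v,0}x\text{ is null}\}$ witnesses its conclusion.
\end{proof}

\begin{defn}\label{defn:theta1}
The sentence $\Theta_1$ consists of the power set axioms and the following axioms for a binary relation $\in$ on $V$, in which subsets of $V$ are quantified over by means of $P$.
\begin{itemize}[nosep]
\item The relation $\in$ is extensional and well-founded, and every subset of an element is an element.
\item The set $\omega$ exists, and every element has a power set.
\item Every element belongs to a value of some function $h$ on an ordinal that satisfies $h(\gamma)=\bigcup_{\delta<\gamma}\mathcal P(h(\delta))$.
\end{itemize}
By Proposition~\ref{prop:power} and the Mostowski collapse, in every model $(V,\in)$ is isomorphic to $(V_\alpha,\in)$ for a limit ordinal $\alpha>\omega$. Every such $\alpha$ occurs in a model consisting of $1$-types. We will identify $V$ with $V_\alpha$.
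\end{defn}

\begin{fact}\label{fact:sigma2}
We need two standard facts from set theory. First, up to an effective and ZFC-provable equivalence, the $\Sigma_2$ formulas are those of the form
\begin{equation}\label{eq:local}
\exists\beta\ \bigl(x\in V_\beta\text{ and }V_\beta\vDash\psi(x)\bigr),
\end{equation}
with $\psi$ arbitrary, and similarly for sentences. In one direction this holds because ``$y=V_\beta$'' is $\Pi_1$. In the other, $V_\beta$ is a $\Sigma_1$-elementary substructure of the universe when $\beta=\beth_\beta$, and this condition can be expressed in $V_\beta$.

Second, for a limit $\alpha>\omega$, the set $V_\alpha$ contains all subsets of its elements, and is closed under products and function sets. It therefore computes correctly the nerves, homotopies, homotopy fibers, homotopy and homology groups, and fibrations $\den\phi$ associated with its elements. Each of these constructions involves only sets whose rank exceeds $\omega$ and the rank of the data by a bounded finite amount.
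\end{fact}

\subsection{The validity theorem}
Let $\sigma_0$ be the signature with one sort and one binary operation.

\begin{lem}\label{lem:binary}
From a sentence $\phi$ over any signature one can compute a $\sigma_0$-sentence $\phi^*$ which is satisfiable if and only if $\phi$ is. If $\phi$ has a model consisting of $1$-types, so does $\phi^*$.
\end{lem}
\begin{proof}
Choose variables $c$, $c_A$ for each sort $A$, and $c_f$ for each operation symbol $f$. Let $U_A(x)$ be $\neg\neg(c_A\cdot x=c)$. Translate a term $f(t_1,\dots,t_k)$ as $(\cdots(c_f\cdot t_1)\cdots)\cdot t_k$, and relativize quantifiers of sort $A$ to $U_A$. Conjoin to the translation of $\phi$ the statements that the translated operations respect the predicates $U_A$. Let $\phi^*$ be the existential closure of the result.

In a model of $\phi^*$, choose points witnessing the outer quantifiers. Each $U_A$ then defines a union of components. By Lemma~\ref{lem:forcing}, these spaces with the translated operations form a model of $\phi$.

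Conversely, let $M\vDash\phi$. Form the disjoint union of the spaces $M(A)$, of isolated points $c,c',c_A$, and of a copy $P_{f,j}$ of $M(A_1)\times\dots\times M(A_j)$ for each $f$ of arity $(A_1,\dots,A_k)$ and each $0\le j<k$. On $P_{f,j}\times M(A_{j+1})$, let the operation be the evident map to $P_{f,j+1}$ if $j+1<k$, and $M(f)$ if $j+1=k$. Let it have the constant value $c$ on $\{c_A\}\times M(A)$, and $c'$ elsewhere. Take $c_f$ to be the point $P_{f,0}$, or $M(f)$ if $f$ is a constant. This is a model of $\phi^*$, and it is a $1$-type if all the $M(A)$ are.
\end{proof}

\begin{thm}\label{thm:validity}
The set of $\sigma_0$-sentences satisfied by all $\sigma_0$-structures is computably isomorphic to the set of true $\Pi_2$ sentences of set theory, and to the set of valid sentences of full second-order logic. The same holds if only $1$-types are allowed.
\end{thm}
\begin{proof}
A sentence $\phi$ fails in some structure if and only if some $V_\alpha$, with $\alpha>\omega$ a limit, says that it does. This is a $\Sigma_2$ statement, computable from $\phi$.

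Conversely, write a $\Sigma_2$ sentence as $\exists\beta\,(V_\beta\vDash\psi)$. Let $\phi$ be the conjunction of $\Theta_1$ with this same sentence, interpreted in the sort $V$. By Definition~\ref{defn:theta1}, if $\phi$ is satisfiable then the $\Sigma_2$ sentence is true, and if the latter is true then $\phi$ has a model consisting of $1$-types. So the $\Sigma_2$ sentence is false if and only if $\neg\phi^*$ is valid. Both directions also apply to validity in $1$-types.

Second-order validity is complete among the $\Pi_2$-definable sets of integers \cite{vaananen}. All the sets in the statement are therefore many-one equivalent. Padding with trivial conjuncts makes the reductions injective, and Myhill's isomorphism theorem finishes the proof.
\end{proof}

In particular, the valid sentences are not computably enumerable. By Tarski's theorem, they are not even definable in $n$-th order arithmetic for any $n$.

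\section{The reconstruction theorem}\label{sec:reconstruction}
We now strengthen $\Theta_1$ three times, to sentences $\Theta_2$, $\Theta_3$ and $\Theta$, each time enlarging the signature. At each stage we show what the new axioms imply in an arbitrary model, and then check that they hold in a \emph{standard model}. The first two stages use the same axioms about fibrations, so we begin with these.

\subsection{Split fibrations}
\begin{fact}
Let $p\colon X\to B$ be a fibration over a connected pointed space, with connected fiber $u\colon Y\to X$. Lifting loops gives the \emph{holonomy} $\hol\colon\Omega B\times Y\to Y$, which is natural up to homotopy for maps of fibrations. We multiply loops in the order that makes it a left action up to homotopy. We use three standard facts.
\begin{enumerate}[label=(h\arabic*),nosep]
\item For $y,y'\colon W\to Y$, we have $uy\simeq uy'$ if and only if $y'\simeq\hol(\omega,y)$ for some $\omega\colon W\to\Omega B$.
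\item Suppose that $p$ has a section $s$. If a lift of $b\colon W\to B$ is homotopic to $sb$, then it is homotopic to $sb$ through lifts of $b$.
\item Let $b\colon S^m\to B$ be pointed, with $m\ge1$. Then $b^*X$ is obtained by clutching along the composite $S^{m-1}\times Y\to\Omega B\times Y\to Y$. Call $b$ \emph{untwisted} if this composite is homotopic to the projection. In that case there is a map $\tau\colon S^m\times Y\to X$ over $b$ which induces a fiber homotopy equivalence $S^m\times Y\to b^*X$, and whose restriction over the base point is homotopic to $u$.
\end{enumerate}
The first two come from the exact sequence of the fibration $\Map(W,X)\to\Map(W,B)$. In (h2), the section makes this map surjective on $\pi_1$ at $sb$.
\end{fact}

\begin{defn}
Let $Y,X,B$ be connected sorts and $L$ any sort. Take operations $u\colon Y\to X$, $p\colon X\to B$, $s\colon B\to X$ and $L\times Y\to Y$, the last written $\ell\cdot y$. The \emph{fibration axioms} are:
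\begin{enumerate}[label=(F\arabic*),nosep]
\item $psb=b$;
\item $px=o\Iff\exists y\,(x=uy)$;
\item $uy=o\To y=o$;
\item $uy=uy'\Iff\exists\ell\,(y'=\ell\cdot y)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:fibration}
\begin{enumerate}[label=(\roman*),nosep]
\item If the fibration axioms hold then, up to homotopy equivalence, $p$ is a fibration with section $s$, and $u$ is the inclusion of its fiber. For each component $C$ of $\Omega B$ there is a map $\lambda\colon C\times Y\to L$ with $\hol\simeq\lambda\cdot\pr_2$ on $C\times Y$.
\item Any fibration with a section and with connected base and fiber satisfies the axioms, with $L=\Omega B$ and $\ell\cdot y=\hol(\ell,y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replace $p$ by a fibration, and use (F1) to deform $s$ to a strict section. Let $i\colon F\to X$ be the fiber. Because of the section, $F$ is connected and $i_*$ identifies $\pi_nF$ with $\ker p_*\subseteq\pi_nX$ for all $n\ge1$. By (F2) at the worlds $Y$ and $F$, there are maps $k\colon Y\to F$ and $r\colon F\to Y$ with $u\simeq ik$ and $i\simeq ur$. Thus $i\simeq ikr$. Since $\ker p_*$ is invariant under the action of $\pi_1X$, it follows that $k$ is surjective on homotopy groups. By (F3) at the worlds $S^n$, it is also injective. Hence $k$ is a homotopy equivalence. Finally, $u\circ\hol\simeq u\circ\pr_2$ by (h1), and (F4) at the world $C\times Y$ gives $\lambda$.

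(ii) Axiom (F1) is immediate, (F2) follows from homotopy lifting, (F3) from (h2) with $b$ constant, and (F4) from (h1).
\end{proof}

\subsection{Classifying spaces}
We write $BG$ for the nerve of a group $G$, and $B_G$ for the space that our axioms will identify with it. The axioms say that the holonomy of a fibration over $B_G$ is given by an action of $G$, and that an essential map from a sphere to $B_G$ is never untwisted.

\begin{defn}
The sentence $\Theta_2$ extends $\Theta_1$ as follows. For each group $G\in V$, there are connected spaces $Y_G,X_G,B_G$ satisfying the fibration axioms, with $L$ the set $G\subseteq V$. There is also a binary operation $*$ on $Y_G$, and we require:
\begin{enumerate}[label=(G\arabic*),nosep,series=G]
\item $1\cdot y=y$, \ $(gg')\cdot y=g\cdot(g'\cdot y)$, \ and \ $\forall y\,(g\cdot y=y)\To g=1$;
\item $y*o=y$ and $o*y=y$;
\item $\chi(b)\To b=o$, where $\chi(b)$ is the formula
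\[
\forall y\,\exists x\,\bigl(px=b\wedge(x=sb\Iff y=o)\bigr).
\]
\end{enumerate}
For each homomorphism $\rho\colon G\to G'$ in $V$, there are maps $Y_\rho,X_\rho,B_\rho$ from the spaces for $G$ to those for $G'$, satisfying:
\begin{enumerate}[label=(G\arabic*),nosep,resume=G]
\item $X_\rho uy=uY_\rho y$, \ $pX_\rho x=B_\rho px$, \ and \ $Y_\rho(g\cdot y)=\rho(g)\cdot Y_\rho y$;
\item $\forall y\,(g'\cdot Y_\rho y=Y_\rho y)\To g'=1$, for $g'\in G'$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:groups}
In every model of $\Theta_2$ there are homotopy equivalences $B_G\simeq BG$ under which each $B_\rho$ is homotopic to $B\rho$.
\end{prop}
\begin{proof}
Fix $G$, drop the subscripts, and apply Lemma~\ref{lem:fibration}(i). Since $G$ is discrete, for each $\gamma\in\pi_1B$ there is an element $\theta(\gamma)\in G$ such that
\[
\hol(\omega,y)\simeq\theta(\gamma)\cdot y\quad\text{on }C_\gamma\times Y,
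\]
where $C_\gamma$ is the corresponding component of $\Omega B$. By (G1), this element is unique and $\theta$ is a homomorphism. It is surjective. Indeed, for $g\in G$, axiom (F4) gives $u(g\cdot y)\simeq uy$ at the world $Y$. By (h1), $g\cdot y\simeq\hol(\omega,y)$ for some $\omega\colon Y\to\Omega B$. This map lands in one component $C_\gamma$, and then $g=\theta(\gamma)$.

Let $b\colon S^m\to B$ be pointed, where either $m\ge2$, or $m=1$ and $\theta(b)=1$. We claim that $b$ is null. Its adjoint lands in components of $\Omega B$ on which $\theta$ is trivial, so $b$ is untwisted. Choose $\tau$ as in (h3). Under $\tau$, the lift $sb$ corresponds to a map $\eta\colon S^m\to Y$. Define
\[
x\colon S^m\times Y\to X,\qquad x(w,y)=\tau\bigl(w,\eta(w)*y\bigr).
\]
Then $px=b\circ\pr_1$. Consider any world $(w,y)\colon U\to S^m\times Y$. By (h2), $x\simeq sbw$ on $U$ if and only if these maps are homotopic through lifts of $bw$. This happens if and only if $\eta w*y\simeq\eta w$ as maps $U\to Y$. Now $Y$ is a connected $H$-space by (G2), so its shear map $(y_1,y_2)\mapsto(y_1,y_1*y_2)$ is a homotopy equivalence. We can therefore cancel $\eta w$, and the condition holds if and only if $y$ is null. Thus $S^m\Vdash\chi(b)$, and $b$ is null by (G3).

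Hence $B$ is aspherical and $\theta$ is an isomorphism. Choose an equivalence $B_G\to BG$ inducing $\theta$.

Now let $\rho\colon G\to G'$, and write $\theta'$ for the isomorphism belonging to $G'$. By (G4) and homotopy lifting, we may assume that $B_\rho$ is pointed and $pX_\rho=B_\rho p$. Then $X_\rho$ restricts to a map of fibers $k\colon Y_G\to Y_{G'}$. We have $uk=X_\rho u\simeq uY_\rho$, so (F4) gives $k\simeq c\cdot Y_\rho$ for some $c\in G'$. Naturality of holonomy gives $k(\theta(\gamma)\cdot y)\simeq\theta'(B_{\rho*}\gamma)\cdot k(y)$ at the world $Y_G$. By (G1) and (G4), this reads
\[
\bigl(c\,\rho(\theta(\gamma))\bigr)\cdot Y_\rho\ \simeq\ \bigl(\theta'(B_{\rho*}\gamma)\,c\bigr)\cdot Y_\rho .
\]
By (G5), the two group elements are equal. So $B_\rho$ induces a conjugate of $\rho$ on fundamental groups, and is homotopic to $B\rho$.
\end{proof}

\begin{prop}\label{prop:groups-standard}
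For every limit $\alpha>\omega$, there is a model of $\Theta_2$ with $V=V_\alpha$, $B_G=BG$ and $B_\rho=B\rho$.
\end{prop}
\begin{proof}
Let $A=\bigoplus_G\QZ$, with $G$ permuting the summands by left translation. Take the split fibration
\[
BA\longrightarrow B(A\rtimes G)\longrightarrow BG,
\]
and let $*$ be addition. Its holonomy is the action of $G$ on $BA$. So the fibration axioms hold by Lemma~\ref{lem:fibration}(ii), and (G1) and (G2) are clear. A homomorphism $\rho\colon G\to G'$ induces an equivariant map $A\to A'$, sending the summand at $g$ identically to the summand at $\rho(g)$. This gives (G4). Its image contains the summand at $1$, whose stabilizer is trivial, and this gives (G5).

To prove (G3), suppose that a world forces $\chi(b)$ and that $b$ is not null. Restricting to a loop, we may assume that the world is $S^1$ and that $b$ represents an element $g\ne1$. At the world $S^1\times BA$, the formula supplies a map $x$ to $B(A\rtimes G)$. After conjugation, it is given by a homomorphism
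\[
\xi\colon\ZZ\times A\to A\rtimes G
\]
lying over $(k,a)\mapsto g^k$. Restricting the biconditional in $\chi$ to the loop $(k,a)$, we find that
\begin{equation}\label{eq:conjugate}
\xi(k,a)\text{ is conjugate to }s(g)^k\quad\text{if and only if}\quad a=0.
\end{equation}
Taking $k=0$ shows that $a\mapsto\xi(0,a)$ is an injection $A\to A$. Its values commute with $\xi(1,0)$, so they are fixed by $g$. Elements of $A$ have finite support, so $g$ must have finite order $m\ge2$.

Choose $a\in A$ of order $m$. On each orbit of $\langle g\rangle$ in $G$, the element $\xi(0,a)$ has $m$ equal coordinates, each killed by $m$. They sum to zero, and hence $\xi(0,a)=(1-g)a'$ for some $a'\in A$. In $A\rtimes G$ we then have
\[
a'\,\xi(1,0)\,a'^{-1}=\xi(0,a)\,\xi(1,0)=\xi(1,a).
\]
By \eqref{eq:conjugate}, the left side is conjugate to $s(g)$ and the right side is not. This is a contradiction.
\end{proof}

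\subsection{Eilenberg--Mac Lane spaces}
We now have a circle $S=B_{\ZZ}$ and a space $B_{\QZ}$ at our disposal. The next step is to obtain spaces which detect cohomology with coefficients in $\QZ$.

\begin{defn}
The sentence $\Theta_3$ extends $\Theta_2$ by connected spaces $K_n$ for $n\ge1$, with named mutually inverse homotopy equivalences between $K_1$ and $B_{\QZ}$. For each $n\ge2$, there are connected spaces $Y_n,X_n$ in two new families, satisfying the fibration axioms with $B=K_n$ and $L=K_{n-1}$. There are also maps
\[
d\colon S\to Y_n,\qquad r\colon X_n\to S,\qquad e\colon S\times K_{n-1}\to K_n,
\]
and a binary operation $*$ on $K_n$. With $z\in S$, $b\in K_n$ and $\ell\in K_{n-1}$, we require:
\begin{enumerate}[label=(K\arabic*),nosep]
\item $rudz=z$;
\item $\forall z\,\exists x\,(px=b\wedge rx=z)\To b=o$;
\item $b*o=b$ and $o*b=b$;
\item $(b=o\To t=o)\To t=o$, for $t\in K_m$ and $1\le m<n$;
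\item $\forall z\,(e(z,\ell)=o)\To\ell=o$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:em}
In every model of $\Theta_3$, each $K_n$ is a $K(A_n,n)$ for an abelian group $A_n$ containing $\QZ$. In particular, $K(\QZ,n)$ is a retract of $K_n$ up to homotopy.
\end{prop}
\begin{proof}
The last claim follows from the first, since $\QZ$ is an injective abelian group. We prove the first by induction. The case $n=1$ is Proposition~\ref{prop:groups}, so let $n\ge2$.

Let $b\colon S^m\to K_n$ be pointed, with $m>n$. By Lemma~\ref{lem:fibration}(i), its clutching map is homotopic to $\lambda\cdot\pr_2$ for some $\lambda\colon S^{m-1}\times Y_n\to K_{n-1}$. Since $m-1>n-1$, the projection to $Y_n$ induces an isomorphism on $H^{n-1}(-;A_{n-1})$. Thus $\lambda$, and hence the clutching map, factors through this projection up to homotopy. Over the base point the clutching map is homotopic to the identity, so $b$ is untwisted.

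Choose $\tau$ as in (h3), and put $x(w,z)=\tau(w,dz)$. Then $px=b\circ\pr_1$. A map $S^m\times S\to S$ is determined up to homotopy by its restriction to $S$, so $rx\simeq\pr_2$ by (K1). Therefore $S^m$ forces the hypothesis of (K2), and $b$ is null. This shows that $\pi_mK_n=0$ for $m>n$.

Next, let $1\le m<n$. Take the world $K_n$, with $b$ the identity and $t$ any map $K_n\to K_m$. If $U\to K_n$ is null, so is its composite with $t$. Hence the hypothesis of (K4) is forced, and $t$ is null. By induction $H^m(K_n;\QZ)=0$, and so $H_m(K_n;\ZZ)=0$. By (K3), $\pi_1K_n$ is abelian. The Hurewicz theorem now shows that $K_n$ is $(n-1)$-connected, so it is a $K(A_n,n)$.

Finally, $e$ has an adjoint
\[
K_{n-1}\longrightarrow\Map(S,K_n)\simeq K(A_n,n)\times K(A_n,n-1).
\]
By (K5) at the world $S^{n-1}$, it is injective on $\pi_{n-1}$. Thus $A_{n-1}$ embeds in $A_n$.
\end{proof}

\begin{prop}\label{prop:em-standard}
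The model of Proposition~\ref{prop:groups-standard} extends to a model of $\Theta_3$ with $K_n=K(\QZ,n)$.
\end{prop}
\begin{proof}
Let $\iota$ generate $H^1(S;\ZZ)$. For every $W$, the cross product with $\iota$ is an injection $H^n(W;\QZ)\to H^{n+1}(W\times S;\QZ)$. Let $e$ represent this product in degree $n-1$. Then (K5) holds.

Let $X_n$ be the homotopy fiber of the map $K_n\times S\to K_{n+1}$ representing the cross product, and let $p$ and $r$ be its two projections. The cross product is null on each factor. Hence $p$ has a section, and its fiber is $Y_n\simeq S\times K_n$, with $ru$ the first projection. Choose $d$ to be a section of $ru$. This gives (K1), and the fibration axioms hold by Lemma~\ref{lem:fibration}(ii), since $\Omega K_n\simeq K_{n-1}$. If $W$ forces the hypothesis of (K2), then $b\times\mathrm{id}\colon W\times S\to K_n\times S$ lifts to $X_n$ up to homotopy. So $b\times\iota=0$, and $b$ is null.

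For (K3), let $*$ be addition. For (K4), suppose that $W$ forces $b=o\To t=o$, and let $U$ be its $m$-skeleton. This is connected, and $b$ is null on it because $m<n$. So $t$ is null on $U$. Restriction to $U$ is injective on $H^m$, and hence $t$ is null on $W$.
\end{proof}

\subsection{Acyclic maps}
We are now ready to pass from classifying spaces to all connected spaces. In this subsection, cohomology has coefficients in $\QZ$.

\begin{fact}\label{fact:acyclic}
A map of connected spaces is \emph{acyclic} if its homotopy fiber has the integral homology of a point. Such maps are surjective on $\pi_1$ and induce isomorphisms on homology and cohomology. They are closed under composition and under homotopy pullback along maps from connected spaces. We use the following two theorems.
\begin{enumerate}[label=(\roman*),nosep]
\item If $q\colon Y\to Z$ is acyclic, then for every space $T$, composition with $q$ is an injection $[Z,T]\to[Y,T]$ on homotopy classes of maps. Its image consists of the maps which kill $\ker\pi_1(q)$. See \cite{hh} or \cite[\S3.2]{raptis}.
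\item For every connected space $Z$ there is a group $G$ and an acyclic map $BG\to Z$ \cite{kt}.
\end{enumerate}
By (i), if two acyclic maps $q\colon Y\to Z$ and $q'\colon Y\to Z'$ have the same kernel on $\pi_1$, then there is a homotopy equivalence $\zeta\colon Z\to Z'$ with $\zeta q\simeq q'$.
\end{fact}

\begin{defn}
For a formula $\phi$, let $j\phi$ be the formula
\[
\forall n\ge1\ \forall t\in K_n\ \bigl((\phi\To t=o)\To t=o\bigr),
\]
where $n$ and $t$ are new variables. This is a double negation of $\phi$ relative to the propositions $t=o$.
\end{defn}

\begin{lem}\label{lem:j}
\begin{enumerate}[label=(\roman*),nosep]
\item In any model of $\Theta_3$, suppose that $W\Vdash j\phi$. If $n\ge1$ and $t\in H^n(W)$ vanishes on every world $U\to W$ that forces $\phi$, then $t=0$.
\item In the model of Proposition~\ref{prop:em-standard}, if $W'\to W$ is acyclic and $W'\Vdash\phi$, then $W\Vdash j\phi$.
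\end{enumerate}
\end{lem}
\begin{proof}
For (i), use the retraction in Proposition~\ref{prop:em} to regard $t$ as a map to $K_n$. The assumption says that $W\Vdash\phi\To t=o$, so $t$ is null.

For (ii), take $U\to W$ and $t\colon U\to K_n$ with $U\Vdash\phi\To t=o$. The homotopy pullback $U'$ of $W'$ to $U$ is a world forcing $\phi$, so $t$ vanishes on $U'$. Since $U'\to U$ is acyclic, $t$ vanishes on $U$.
\end{proof}

\begin{defn}
A \emph{resolution} of a connected space $Z$ consists of an acyclic map $q^0\colon BG\to Z$ and homomorphisms
\[
H\xrightarrow{\ \mu\ }G\xrightarrow{\ \nu\ }\Gamma
\]
with the following properties. The map $\nu$ is surjective, with kernel $N=\ker\pi_1(q^0)$. The map $B\mu$ is homotopic to a composite $BH\to F^0\to BG$, where $F^0$ is the homotopy fiber of $q^0$ and $BH\to F^0$ is acyclic. It follows that $BH$ has the homology of a point and that $\im\mu=N$. Resolutions exist, by applying the Kan--Thurston theorem first to $Z$ and then to $F^0$.

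Let $f\colon Z\to Z'$ be a map between spaces with given resolutions, and use primes for that of $Z'$. A \emph{span} for $f$ is a pair of homomorphisms $\rho\colon G''\to G$ and $\rho'\colon G''\to G'$ such that $B\rho$ is acyclic and
\[
f\,q^0B\rho\simeq q'^0B\rho'.
\]
Spans also exist. The homotopy pullback of $fq^0$ and $q'^0$ maps acyclically to $BG$, and we apply the Kan--Thurston theorem to this pullback.
\end{defn}

\begin{defn}
The sentence $\Theta$ extends $\Theta_3$ by an operation $\res\colon V\to V$ and a family $E$ over $V$. It says that $\res(Z)$ is a resolution of $Z$ for every connected space $Z\in V$, and that every map between such spaces has a span in $V$ for these resolutions. By Recollection~\ref{fact:sigma2}, these statements about $V$ have their intended meaning.

For each such $Z$, with $\res(Z)$ written as above, there are maps $q_Z\colon B_G\to E_Z$ and $c_Z\colon E_Z\to B_\Gamma$. With $x\in E_Z$, $y\in B_G$ and $z\in B_H$, we require:
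\begin{enumerate}[label=(A\arabic*),nosep,series=A]
\item $c_Zq_Zy=B_\nu y$ and $q_ZB_\mu z=o$;
\item $j\,\exists y\,(x=q_Zy)$;
\item $q_Zy=o\To j\,\exists z\,(y=B_\mu z)$.
\end{enumerate}
For each map $f\colon Z\to Z'$ of connected spaces in $V$, there is a map $E_f\colon E_Z\to E_{Z'}$. For every span $(\rho,\rho')$ for $f$ in $V$, with $w\in B_{G''}$, we require:
\begin{enumerate}[label=(A\arabic*),nosep,resume=A]
\item $E_f\,q_ZB_\rho w=q_{Z'}B_{\rho'}w$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:acyclic}
In a model of $\Theta$, identify each $B_G$ with $BG$ as in Proposition~\ref{prop:groups}. Then $q_Z\colon BG\to E_Z$ is acyclic, and its kernel on $\pi_1$ is $N$.
\end{prop}
\begin{proof}
Write $E,q,c$ for $E_Z,q_Z,c_Z$. By (A1), $\im\mu\subseteq\ker q_*\subseteq\ker\nu$, so $\ker q_*=N$. Moreover, $c_*$ maps $\im q_*$ isomorphically onto $\Gamma$. In particular, $\ker c_*$ meets every conjugate of $\im q_*$ trivially.

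We claim that $\ker c_*$ is trivial. Otherwise, let $x\colon S^1\to E$ represent a non-trivial element of it. The kernel of $x_*\colon\ZZ\to\pi_1E$ is a proper subgroup, so some non-zero homomorphism $t\colon\ZZ\to\QZ$ vanishes on it. Suppose that $U\to S^1$ forces $\exists y\,(x=qy)$. The image of $\pi_1U$ in $\pi_1E$ lies both in $\ker c_*$ and in a conjugate of $\im q_*$, so it is trivial. Hence $t$, as a class in $H^1(S^1)$, vanishes on $U$. This contradicts (A2) and Lemma~\ref{lem:j}(i). The claim follows, and so $q_*$ is surjective.

Let $\widetilde E$ be the universal cover of $E$. Its pullback along $q$ is the covering $BN\to BG$. We obtain a fiber sequence
\[
F\longrightarrow BN\longrightarrow\widetilde E,
\]
where $F$ is the homotopy fiber of $q$ and is connected.

Apply (A2) at the world $\widetilde E$, with $x$ the covering map. Every $U\to\widetilde E$ that forces $\exists y\,(x=qy)$ factors through $BN$ up to homotopy. By Lemma~\ref{lem:j}(i),
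\begin{equation}\label{eq:inj}
H^n(\widetilde E)\to H^n(BN)\ \text{ is injective for }n\ge1.
\end{equation}

Now apply (A3) at the world $F$, with $y\colon F\to BG$ the fiber inclusion, so that $qy$ is null. Suppose that $U\to F$ forces $\exists z\,(y=B\mu\,z)$. Then $U\to F\to BN$ is homotopic to a lift of a composite $U\to BH\to BG$ to the covering $BN$. This covering is regular, and $B\mu$ lifts to it. Every lift of the composite therefore factors through $BH$. Since $BH$ has the homology of a point, all classes in $H^n(BN)$ with $n\ge1$ vanish on $U$. By Lemma~\ref{lem:j}(i),
\begin{equation}\label{eq:zero}
H^n(BN)\to H^n(F)\ \text{ is zero for }n\ge1.
\end{equation}

If $F$ does not have the homology of a point, let $k\ge1$ be least with $H^k(F)\neq0$. Such a $k$ exists because $H^k(F)=\mathrm{Hom}(H_k(F;\ZZ),\QZ)$. As $\widetilde E$ is simply connected, the Serre spectral sequence gives an exact sequence
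\[
H^k(BN)\to H^k(F)\to H^{k+1}(\widetilde E)\to H^{k+1}(BN).
\]
The first map is zero by \eqref{eq:zero}, and the last is injective by \eqref{eq:inj}. Hence $H^k(F)=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:reconstruction}
\begin{enumerate}[label=(\roman*),nosep]
\item In every model of $\Theta$, $(V,\in)\cong(V_\alpha,\in)$ for a limit ordinal $\alpha>\omega$. There are homotopy equivalences $\zeta_Z\colon Z\to E_Z$, for all connected spaces $Z\in V_\alpha$, with $E_f\zeta_Z\simeq\zeta_{Z'}f$ for all maps $f\colon Z\to Z'$ between them.
\item For arbitrarily large $\alpha$ there is a model of $\Theta$ with $V=V_\alpha$, $E_Z=Z$ and $E_f=f$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The first statement follows from $\Theta_1$. By Proposition~\ref{prop:acyclic}, $q_Z$ and $q^0$ are acyclic maps out of $BG$ with the same kernel. So there is a homotopy equivalence $\zeta_Z$ with $\zeta_Zq^0\simeq q_Z$. Given $f$, choose a span $(\rho,\rho')$ in $V$. Proposition~\ref{prop:groups} and (A4) give
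\[
E_f\zeta_Z\,q^0B\rho\ \simeq\ q_{Z'}B\rho'\ \simeq\ \zeta_{Z'}q'^0B\rho'\ \simeq\ \zeta_{Z'}f\,q^0B\rho .
\]
The map $q^0B\rho$ is acyclic, so we can cancel it by Recollection~\ref{fact:acyclic}(i).

(ii) For each $\beta$ there is a $\beta'>\beta$ such that $V_{\beta'}$ contains a resolution of each connected space in $V_\beta$, and a span for each map and pair of resolutions in $V_\beta$. Iterating $\omega$ times gives arbitrarily large limit ordinals $\alpha>\omega$ such that $V_\alpha$ contains all these witnesses for its own elements.

For such an $\alpha$, take the model of Proposition~\ref{prop:em-standard} and choose the function $\res$. Put $E_Z=Z$, $E_f=f$ and $q_Z=q^0$. By Recollection~\ref{fact:acyclic}(i), there is a map $c_Z$ with $c_Zq^0\simeq B\nu$. Then (A1) and (A4) hold by construction. For (A2), pull back the acyclic map $q^0$ along $x\colon W\to Z$ and apply Lemma~\ref{lem:j}(ii). For (A3), a map $y\colon W\to BG$ with $q^0y$ null lifts to $F^0$. Pull back the acyclic map $BH\to F^0$ along this lift, and apply the same lemma.
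\end{proof}

\subsection{The definability theorem}
It remains to connect the sorts and operations of a given signature with the spaces and maps provided by $\Theta$.

\begin{defn}
A class $\mathcal K$ of $\sigma$-structures is \emph{projective} if there is a sentence $\phi$ over a finite signature containing $\sigma$ such that $\mathcal K$ consists of the $\sigma$-reducts of the models of $\phi$.
\end{defn}

\begin{thm}\label{thm:definability}
A class $\mathcal K$ of $\sigma$-structures is projective if and only if it is closed under homotopy equivalence and is $\Sigma_2$-definable without parameters. A defining sentence can be computed from a $\Sigma_2$ definition.
\end{thm}
\begin{proof}
Suppose that $\mathcal K$ is projective, with sentence $\phi$. Auxiliary operations can be transported along homotopy equivalences of the sorts of $\sigma$. So $\mathcal K$ is closed under homotopy equivalence, by the invariance theorem of \cite{helfer}. Moreover, $M\in\mathcal K$ if and only if some $V_\alpha$ containing $M$, with $\alpha>\omega$ a limit, says that $M$ expands to a model of $\phi$. This is a definition of the form \eqref{eq:local}.

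Conversely, suppose that $\mathcal K$ is closed under homotopy equivalence and is defined by \eqref{eq:local}. Take the disjoint union of $\sigma$ and the signature of $\Theta$. Add a constant $m$ of sort $V$, and an operation $\iota_A\colon A\to E$ for each sort $A$ of $\sigma$. Let $\phi$ be the conjunction of $\Theta$ and the following axioms.
\begin{enumerate}[label=(D\arabic*),nosep]
\item In $V$, the set $m$ is a $\sigma$-structure satisfying \eqref{eq:local}.
\item $\iota_Ax=\iota_Ax'\To x=x'$.
\item For $e$ of sort $E$: \ $\ind(e)$ is a component of $m(A)$ if and only if $\exists x\,(\iota_Ax=e)$.
\item Let $f\colon A_1\times\dots\times A_k\to A$ be an operation symbol of $\sigma$. Let $Z=Z_1\times\dots\times Z_k$, where $Z_i$ is a component of $m(A_i)$, and let $g\colon Z\to Z'$ be the restriction of $m(f)$, with $Z'$ a component of $m(A)$. Then, for $e\in E_Z$,
\[
\bigwedge_{i=1}^k\bigl(\iota_{A_i}x_i=E_{\pr_i}e\bigr)\ \To\ \iota_Af(x_1,\dots,x_k)=E_ge .
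\]
\end{enumerate}
The components in (D4) are quantified over in $V$, so there are finitely many axioms.

Let $M\in\mathcal K$. Choose a model as in Theorem~\ref{thm:reconstruction}(ii), with $\alpha$ so large that $V_\alpha$ contains a witness $V_\beta$ to \eqref{eq:local} for $M$. Put $m=M$, and let $\iota_A$ send each component $Z$ of $M(A)$ identically to $E_Z$. This expands $M$ to a model of $\phi$.

Now let $M$ be the $\sigma$-reduct of any model of $\phi$. By (D1), $m\in\mathcal K$. By (D3), $\iota_A$ maps $M(A)$ into $\coprod_ZE_Z$, where $Z$ runs over the components of $m(A)$. Applying (D3) at the worlds $E_Z$, we obtain a map $\kappa_A$ in the other direction with $\iota_A\kappa_A\simeq\mathrm{id}$. Applying (D2) at the components of $M(A)$ then gives $\kappa_A\iota_A\simeq\mathrm{id}$. Thus
\[
h_A=\kappa_A\circ\coprod\nolimits_Z\zeta_Z\colon m(A)\longrightarrow M(A)
\]
is a homotopy equivalence.

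Apply (D4) at the world $Z$, with $e=\zeta_Z$ and $x_i=h_{A_i}\pr_i$. Its hypothesis is forced, since $\zeta_{Z_i}\pr_i\simeq E_{\pr_i}\zeta_Z$. Its conclusion gives
\[
\iota_A\,M(f)(h_{A_1}\times\dots\times h_{A_k})\ \simeq\ E_g\zeta_Z\ \simeq\ \zeta_{Z'}g\ \simeq\ \iota_Ah_A\,m(f)
\]
on $Z$. Cancelling $\iota_A$, we see that the maps $h_A$ form a homotopy equivalence of structures $m\to M$. Hence $M\in\mathcal K$.
\end{proof}

\section{Examples and further questions}
We finish with some instances of the theorems, and some questions that our arguments leave open.

\subsection{Examples}\label{subsec:examples}
Suppose that a homotopy-invariant property of $M$ is expressed by a fixed formula which is evaluated correctly in every $V_\alpha$ containing $M$, for $\alpha>\omega$ a limit. Then both the property and its negation have the form \eqref{eq:local}, so both are projective. This covers the first three examples.

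\begin{exm}[Homotopy types]
For each finite complex $Z$, there is a satisfiable sentence with a distinguished sort which, in every model, is homotopy equivalent to $Z$. The classes of simply connected spaces, of $n$-connected spaces and of spaces of the homotopy type of a finite complex are projective, as are their complements.
\end{exm}

\begin{exm}[Higher coherence]
An $A_n$, $A_\infty$ or $E_\infty$ structure on a space $X$ is a countable system of maps $O_k\times X^k\to X$ satisfying certain equations, where $O$ is a fixed countable cofibrant model of the relevant operad. Hence the binary operations that extend, up to homotopy, to such a structure form a projective class. So do those that do not. A finite sentence can thus assert the existence of an infinite system of coherences, although it mentions none of them.
\end{exm}

\begin{exm}[Extensions of the language]
It is proposed in \cite{helfer} to extend the language by equalities between paths, and by higher analogues. Consider any homotopy-invariant extension in which a sentence denotes a space built from the structure and the natural numbers by finitely many dependent sums, dependent products, coproducts and path spaces. Every class defined in it, with or without auxiliary symbols, is $\Sigma_2$ by Recollection~\ref{fact:sigma2}. It is therefore projective in the original logic.
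\end{exm}

\begin{exm}[Independence and compactness]
The continuum hypothesis is decided in $V_{\omega+\omega}$. The proof of Theorem~\ref{thm:validity} thus gives a sentence about one binary operation which, provably in ZFC, is valid if and only if the continuum hypothesis holds. Compactness also fails: add to $\Theta_1$ a constant $c$ and, for each $n$, the sentence saying that $c$ is a natural number greater than $n$.
\end{exm}

\subsection{Further questions}
\emph{Smaller signatures.} Theorem~\ref{thm:validity} uses one binary operation. What is the complexity of the valid sentences with one sort and no operations?

\emph{Logic without equality.} One can also interpret relation symbols by arbitrary fibrations and omit equality. Proposition~\ref{prop:power} relies on a special feature of the equation $x=o$: a wedge forces it when all its summands do. We do not know whether the logic without equality is axiomatizable.

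\emph{Economy of auxiliary symbols.} For a finite group $G$, the fibration axioms and (G1)--(G3) already characterize $BG$, with no need for the sort $V$. Our sentence for $S^2$, by contrast, passes through set theory and the Kan--Thurston theorem. Is there a characterization of $S^2$ in which all the auxiliary sorts can be taken to be countable, or to be finite complexes?

\end{document}
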